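# Non-Integer Dimension for Star Points on a Geodesic of the Brownian Sphere via Excursion Resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider three independent points $x_1,x_2,x_3$ sampled from the volume measure of the Brownian sphere. Let $\Gamma$ be the set of points of the geodesic from $x_1$ to $x_2$ at which every geodesic to $x_3$ leaves that geodesic at once. Miermont's proof of the uniqueness of the Brownian sphere rests on the bound $\dim\Gamma<1$, and he left the dimension undetermined. We prove that it is strictly positive, and hence not an integer. More precisely, $\Gamma$ has local Hausdorff dimension $\theta$ at a dense set of its points, for a deterministic $\theta\in(0,1)$. It follows that the infimum defining the distance between two typical points is almost surely not attained. The proof embeds in $\Gamma$ a branching process of Brownian snake excursions, each selected without looking at its shape.

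*MSC:* Primary 60D05; secondary 60J80, 28A78. *Keywords:* Brownian sphere, geodesic star, Brownian snake, Hausdorff dimension.

## 1. Introduction

Consider the Brownian sphere $(S,D)$, the scaling limit of uniform planar maps [7, 11], and three points $x_1,x_2,x_3$ drawn independently from its volume measure. Let $\gamma$ be the almost surely unique geodesic from $x_1$ to $x_2$, parametrized by length, and put
$$f(y)=D(x_3,\gamma(y)).$$
Following [11], let $\Gamma$ be the set of points $x$ of $\gamma$ such that every geodesic from $x$ to $x_3$ meets $\gamma$ only at $x$. Such a point is the center of a star with three disjoint geodesic arms. Equivalently,
$$\gamma(y)\in\Gamma\iff\text{there is no }y'\ne y\text{ with }f(y')=f(y)-|y-y'|.\tag{1.1}$$
We call $\gamma(y)\in\Gamma$ a *foot* if $y$ is an endpoint of a nondegenerate interval on which $f$ is affine. Feet are the places where a geodesic to $x_3$ leaves $\gamma$ after running along it.

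We show that there is a deterministic $\theta\in(0,1)$ for which the following properties hold with probability one.

- **(G1)** $\Gamma$ is nonempty, and the feet are dense in $\Gamma$.
- **(G2)** For every foot $x$, the Hausdorff dimension $\dim(\Gamma\cap B(x,\varepsilon))$ tends to $\theta$ as $\varepsilon\to0$.
- **(G3)** Every nonempty relatively open subset of $\Gamma$ has dimension in $[\theta,1)$.
- **(G4)** The infimum over chains that defines $D(x_1,x_2)$ is not attained.

We first recall where the question comes from. The metric $D$ is defined by concatenating pieces of geodesics toward one distinguished point. Miermont [11] identified it with the limit of graph distances by showing that $\gamma$ consists of such pieces outside $\Gamma$, and that $\dim\Gamma<1$. He remarks after Corollary 9 of [11] that the exact dimension is unknown. To our knowledge, no positive lower bound has been proved since.

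The neighboring dimensions that have been computed are all integers. Stars with $k\le4$ arms form a set of dimension $5-k$ [9, 12]. The union of the interiors of all geodesics has dimension $1$ [12], and the sets of endpoints of normal geodesic networks have integer dimensions [1]. The only integer compatible with Miermont's bound is $0$, and (G3) rules it out.

The closest earlier work is that of Mourichoux [13], who proved that there is no star with three arms of which any two form a geodesic. His result rules out an isolated local minimum of $f$, but it gives no dimension bound. We borrow from it the reduction of a branch point to the apex of a Brownian slice and the use of a zero-one law there. Slices were introduced in this setting in [7] (see also [2]), and slices with well separated sides are used in [9].

In the directed landscape, Bhatia [3] showed that the analog of $\Gamma$ has dimension $1/3$. His lower bound comes from a Hölder function that is constant off the exceptional set. Bhatia, Gwynne and Harper [4] use Lipschitz functions in a similar way in Liouville quantum gravity. That approach does not apply to $f$, which accumulates all of its variation outside $\Gamma$.

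We use a branching argument instead. Near a foot, a new foot appears at each scale with probability bounded below, and the geometry near the new foot is a fresh copy of the geometry near the old one. There are two obstacles. A shortcut at a large scale could suppress the feet at many smaller scales, so we need a bound on shortcuts that is uniform over scales. Also, whether a point is a foot depends on the whole surface, so the new feet must be selected without biasing their neighborhoods.

Our answer to Miermont's question is partial in one respect. We decide that the dimension is fractional, but we do not compute $\theta$. Nor do we prove that the dimension of all of $\Gamma$ equals $\theta$, rather than being at least $\theta$.

Section 2 states the results and the known facts that we use. Section 3 explains how distances are localized in an excursion, and Section 4 gives the estimates near the apex of a slice. Section 5 builds the branching process, and Section 6 returns to the sphere. The proofs for Sections 3 and 4 are in the appendices.

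## 2. Main Results

We work with the Brownian snake. A *trajectory* $\omega$ is a pair of continuous functions $(\zeta,Z)$ on $[0,\sigma]$, with $\zeta_0=\zeta_\sigma=0$ and $\zeta>0$ in between. Write $s\sim t$ if $\zeta_s=\zeta_t$ is the minimum of $\zeta$ between $s$ and $t$. The *label* $Z$ is required to be constant on equivalence classes.

We call $s$ an *ancestor* of $t$ if $\zeta_s$ is the minimum of $\zeta$ between $s$ and $t$. The *skeleton* is the set of times in $(0,\sigma)$ that are equivalent to another time. Let $\check Z(s,t)$ be the minimum of $Z$ between $s$ and $t$, and let $Z_*=\min Z$. Under the snake measure $\mathbb N_x$, the function $\zeta$ is an Itô excursion, and given $\zeta$ the labels are Gaussian with mean $x$ and covariance $\min_{[s,t]}\zeta$ [5].

A *chain* is a finite sequence of times in which each step $(s,t)$ is of one of two kinds:

- a *tree step*, allowed when $s\sim t$, of cost $0$;
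- a *label step*, always allowed, of cost $Z_t-\check Z(s,t)$.

Thus a label step descends for free and pays for the climb. Let $q(s,t)$ be the infimum of the costs of chains from $s$ to $t$. Define $Q(s,t)$ in the same way, except that a label step may use the minimum of $Z$ on either arc between $s$ and $t$, with $0$ and $\sigma$ identified. Both functions are continuous and satisfy the triangle inequality, and $(Z_t-Z_s)_+\le Q(s,t)\le q(s,t)$.

After adding a telescoping sum, the usual definition of the Brownian sphere becomes
$$D(\mathbf p(s),\mathbf p(t))=2Q(s,t)+Z_s-Z_t,\tag{2.1}$$
where $\mathbf p:[0,\sigma]\to S$ is the projection onto the quotient. The same formula with $q$ defines the Brownian slice. We work under $\mathbb N_0$, and almost sure statements pass to the unit volume sphere by scaling.

The minimum $Z_*$ is attained at a single time $s_*$, the *apex*. Put $x_*=\mathbf p(s_*)$ and $x_0=\mathbf p(0)$. Then $D(x_*,\mathbf p(s))=Z_s-Z_*$, so $Q(s,t)=0$ if and only if $\mathbf p(t)$ lies on a geodesic from $\mathbf p(s)$ to $x_*$.

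For $Z_*\le y\le Z_0$, let $l(y)$ and $r(y)$ be the first and last times with label $y$. Directly from the definitions,
$$q(l(y),l(y'))=q(r(y),r(y'))=(y'-y)_+,\qquad q(s,r(y))=0\ \text{ if }y\le\check Z(s,\sigma).\tag{2.2}$$

The *depth* of $\omega$ is $h=Z_0-Z_*$. Its *shape* is obtained by subtracting $Z_*$ from the labels and then dividing labels by $h$, heights by $h^2$ and time by $h^4$. For a shape $\eta$ and $\tau\in(0,1)$, define the *profile*
$$\varphi^\tau_\eta(x)=q(l(\tau),r(x)),\quad 0\le x\le1,\qquad\varphi_\eta=\varphi_\eta^{1/2}.$$
It is nonincreasing in $\tau$, nondecreasing and $1$-Lipschitz in $x$, and zero at $x=0$. Let $K(\eta)$ be the compact set of $x\in[0,1]$ that have no relative neighborhood on which $\varphi_\eta$ is affine. Write $\mathbb P$ for the law of the shape (see (K1) below).

**Theorem 2.1.** *There is a constant $\theta\in(0,1)$ such that (G1), (G2) and (G3) hold almost surely.*

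**Corollary 2.1.** *Almost surely, $f$ is monotone in no neighborhood of a point of $\Gamma$. Moreover, for Lebesgue almost every pair $(s,t)$, no chain attains the infimum defining $Q(s,t)$. This is (G4).*

The constant $\theta$ comes from the following result on slices.

**Theorem 2.2.** *There is a constant $\theta>0$ such that $\lim_{x\downarrow0}\dim(K(\eta)\cap[0,x])=\theta$ for $\mathbb P$-almost every $\eta$.*

### 2.1. On Geodesics with Arbitrary Endpoints

By [12, Theorem 1.7], almost surely every compact segment in the interior of any geodesic lies in a geodesic between two points of an infinite sample from the volume measure. By (1.1), an interior local minimum of $f$ belongs to $\Gamma$. Our results therefore give a dichotomy for all geodesics at once. Along any geodesic, either the distance to $x_3$ has no interior local minimum, or the points near which it is not monotone form a set of dimension at least $\theta$.

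### 2.2. The Known Results That We Use

**(K1)** *The snake* [5], [9, Section 2], [10]. We have $\mathbb N_x(Z_*<x-h)=3/(2h^2)$. By scaling, the depth and shape have joint measure $3h^{-3}dh\otimes\mathbb P(d\eta)$ for a probability $\mathbb P$. The measure $\mathbb N_x$ is invariant under time reversal, and the local minima of $Z$ are pairwise distinct.

**(K2)** *Excursions.* For $y<0$, the *excursions below $y$* are the closures $I=[a,b]$ of the components of the open set of times having a strict ancestor with label $y$. They contain all times with label less than $y$. They satisfy $a\sim b$ and $Z_a=y$, and all ancestors of $a$ have labels at least $y$.

The restriction of $\omega$ to $I$ is a trajectory, whose associated functions we denote by $q_I,l_I,r_I$. Its *bottom* is $m=\min_IZ$, and its depth is $h=y-m$. The *frame* of $I$ is the trajectory obtained by deleting $I$, with the time $a$ marked.

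The special Markov property [8, Appendix] states that, given the trajectory with all these excursions deleted, they form a Poisson process with intensity $d\ell\,\mathbb N_y$ along the exit local time $\ell$. Mecke's formula then gives a $\sigma$-finite measure $M_y$ on frames such that, for $\Phi\ge0$,
$$\mathbb N_0\Big[\sum_{I\text{ below }y}\Phi(\text{frame},\text{depth},\text{shape})\Big]=\int M_y(d\xi)\int_0^\infty\frac{3\,dh}{h^3}\int\mathbb P(d\eta)\,\Phi(\xi,h,\eta).\tag{2.3}$$
In particular, a $\mathbb P$-almost sure property holds for the shapes of all excursions below rational levels.

**(K3)** *Geodesics to $x_*$* [6]. Every geodesic to $x_*$ is *simple*: for some $s$, it maps $y$ to the projection of the first time after $s$, cyclically, with label $y$. It avoids the image of the skeleton, except possibly at its starting point. A point has a unique geodesic to $x_*$ if and only if it is not in that image.

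The simple geodesics from $s$ and $s'$ agree below level $\check Z(s,s')$. By compactness, this gives *confluence*. If $x$ has a unique geodesic to $x_*$, and $x'\ne x$ lies on it, then every point close enough to $x$ has a geodesic to $x_*$ through $x'$.

**(K4)** *Re-rooting* [6, Theorem 8.1], [9, Proposition 3]. The points $x_*$ and $x_0$ are distributed as two independent volume samples. Hence confluence, and uniqueness of geodesics from interior points of geodesics, also hold toward any sampled point. Three sampled points are joined pairwise by unique geodesics, and none lies on the geodesic between the other two [11, Section 2.3].

**(K5)** *Miermont's bound* [11, Proposition 8 and Lemma 10]. There is a constant $\varepsilon_*>0$ such that $\Gamma$ has upper box dimension at most $1-\varepsilon_*$. On an interval containing no point of $\Gamma$, the function $f$ first has slope $+1$ and then slope $-1$, and either part may be empty. Thus $f$ is affine with slope $\pm1$ near Lebesgue almost every point.

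We call a time $u$ *typical* if the almost sure properties in (K4) and (K5) hold for the triple $(x_*,x_0,\mathbf p(u))$ in every order. Lebesgue almost every time is typical. For the triple in this order we parametrize $\gamma(y)=\mathbf p(r(y))$ by the label, so that
$$2Q(u,r(y))=f(y)+y-Z_u.\tag{2.4}$$

## 3. The main idea of the construction

There are two tasks. The first is to recognize, from outside an excursion, that the distances along its right side reproduce its own profile. The second is to show that such excursions occur at many scales. This section carries out the first task.

### 3.1. Distances in terms of a single excursion

**Lemma 3.1.** *$\mathbb P$-almost surely, $\varphi^\tau(x)>0$ for all $\tau\in(0,1)$ and $x>0$.*

Let $I=[a,b]$ be an excursion with bottom $m$ and depth $h$, and let $u\le a$ be a *source*. Write $q^a$ for the analog of $q$ that uses only chains in $[0,a]$. Define the *entry cost* and the *barrier* by
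$$e(y)=\inf_{s\le a}\big\{q^a(u,s)+(y-\check Z(s,a))_+\big\},\qquad c=\inf\{q^a(u,s):s\le a\text{ is an ancestor of }a\}.$$
Both depend only on the trajectory up to time $a$. The function $e$ is nondecreasing and $1$-Lipschitz, and $e(Z_a)=q^a(u,a)\ge c$. Every ancestor of $a$ is equivalent to a time in $[b,\sigma]$, so
$$c\ge\inf_{s\ge b}q(u,s).\tag{3.1}$$
For $s\in I$, put
$$F(s)=\min_{m\le y\le Z_a}\{e(y)+q_I(l_I(y),s)\}.$$

**Lemma 3.2.** *Suppose that $\check Z(b,\sigma)>m$. Then, for $m\le y\le\check Z(b,\sigma)$,*
$$\min\{F(r_I(y)),c\}\le q(u,r_I(y))\le F(r_I(y)).$$

### 3.2. The idea of open excursions

For $0<\kappa\le1/4$, we say that $I$ is *$\kappa$-open* from $u$ if the following conditions hold.

- **C1.** $e(m+\kappa h)=e(m)$.
- **C2.** $c\ge e(m)+2\kappa h$.
- **C3.** $\check Z(b,\sigma)\ge m+\kappa h$.

Informally, the best route to the bottom of $I$ comes down its left side, going around $I$ is expensive, and no later label comes close to $m$. These conditions involve the frame and depth of $I$ but not its shape. By (2.3), an open excursion therefore has a fresh shape.

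Define the *window* $w_\kappa(\eta)$ as the largest $w\le\kappa/2$ such that $\varphi_\eta^\kappa=\varphi_\eta^{1-\kappa}$ on $[0,w]$. On the window, all the profiles $\varphi^\tau_\eta$ with $\kappa\le\tau\le1-\kappa$ agree.

**Corollary 3.1.** *If $I$ is $\kappa$-open from $u$ and has shape $\eta$, then*
$$q(u,r(m+hx))=e(m)+h\varphi_\eta(x)\qquad\text{for }0\le x\le w_\kappa(\eta).$$

The next lemma compares the sphere with the slice. We use it to transfer confluence and (K5) to shapes, and later to return to the sphere.

**Lemma 3.3.** *The following holds $\mathbb N_0$-almost everywhere. Let $u>s_*$ be typical, and let $I=[a,b]$ be an excursion below a rational level, with $u<a$ and $m<\min\{\check Z(u,a),\check Z(b,\sigma)\}$. Let $u'\in(s_*,a]$ satisfy $Q(u,u')=0$ and $Z_{u'}\ge m$. Then the barrier of $I$ from $u'$ is positive, and $Q(u',r_I(y))=q(u',r_I(y))$ for all $y\ge m$ close enough to $m$.*

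**Lemma 3.4.** *$\mathbb P$-almost surely, $w_\kappa>0$ for every $\kappa\in(0,1/4]$. Moreover, $\varphi$ is affine with slope $0$ or $1$ near Lebesgue almost every point of some interval $[0,x]$ with $x>0$.*

## 4. Estimates Near the Apex of a Slice

In this section and the next we work under
$$\bar{\mathbb P}=\mathbb N_0(\,\cdot\mid-2<Z_*\le-1),$$
with source $u=l(-1/2)$. The shape $\eta$ of $\omega$ has law $\mathbb P$. The normalized label of $u$ lies in $[1/2,3/4]$, so for $\kappa\le1/4$,
$$q(u,r(Z_*+|Z_*|x))=|Z_*|\varphi_\eta(x)\qquad\text{for }0\le x\le w_\kappa(\eta).\tag{4.1}$$

### 4.1. The Deepest Excursion and a Zero-One Law

For $0<\delta\le1/8$, let $y_\delta$ be the multiple of $\delta$ with $\delta<y_\delta-Z_*\le2\delta$. Let $I_\delta=[a,b]$ be the excursion below $y_\delta$ that contains $s_*$. Its depth is $h=y_\delta-Z_*$. Let $y_\delta-X$ be the minimum label of its frame, so that $0\le X<h$. By (2.2) and (3.1), the entry cost and barrier of $I_\delta$ satisfy
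$$e(y)=0\ \text{ for }y\le y_\delta-X,\qquad c\ge\inf_{s\ge b}q(u,s)\ge q(u,r(y_\delta-X)).\tag{4.2}$$

**Lemma 4.1.** *The shape of $I_\delta$ has law $\mathbb P$ and is independent of its frame and depth. For $0<\lambda<1$, we have $\lambda^3\le\bar{\mathbb P}(X<\lambda h)\le8\lambda^3$.*

**Lemma 4.2.** *Let $\Psi$ be a measurable function of the germ of $\varphi$ at $0$ that is invariant under $\varphi\mapsto\lambda\varphi(\cdot/\lambda)$ for all $\lambda>0$. Then $\Psi$ is $\mathbb P$-almost surely constant.*

**Lemma 4.3.** *$\mathbb P$-almost surely, every interval $(0,x)$ contains a nondegenerate interval on which $\varphi$ is constant. In particular, $0\in K$.*

The main step in Lemma 4.3 is that $\varphi$ is not the identity near $0$. This is a form of a result of [13], and we include a short proof.

### 4.2. A Bound on Shortcuts That Is Uniform over Scales

**Proposition 4.1.** *There is a constant $C$ such that, for all $0<x\le1/4$ and $\varepsilon>0$,*
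$$\bar{\mathbb P}\big(q(u,r(Z_*+x))<\varepsilon x\big)\le C\varepsilon.$$

Given $\kappa$, define a *$\delta$-child* to be an excursion below $y_\delta$ that is $\kappa$-open from $u$, has depth at least $\delta/2$, and has bottom at least $Z_*+\kappa\delta$. Proposition 4.1 allows us to choose $\kappa$ independently of the scale.

**Proposition 4.2.** *There are constants $\kappa\in(0,1/4]$ and $p_0>0$ such that, for every $\delta\le1/8$, a $\delta$-child exists with probability at least $p_0$.*

## 5. The Branching Construction and Proof of Theorem 2.2

Fix $\kappa$ and $p_0$ as in Proposition 4.2. Given $\delta_0\le1/8$ and an integer $j_0$, put $\delta_j=(\kappa/4)^j\delta_0$. For each $j\le j_0$ for which a $\delta_j$-child exists, select the first one in time. List the selected children as $I_1,\dots,I_\nu$, from the finest scale to the coarsest.

**Lemma 5.1.** *The shapes of $I_1,\dots,I_\nu$, followed by independent samples from $\mathbb P$, form an i.i.d. sequence with law $\mathbb P$.*

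*Proof.* Let $I$ be a $\delta_j$-child. By C3, all labels in $I$ and after $I$ are at least $Z_*+\kappa\delta_j$. This exceeds $y_{\delta_{j'}}$ for every $j'>j$, so all excursions below these finer levels end before $I$ begins.

Whether an excursion ending before $I$ is a child depends on $I$ only through its bottom. Also, $Z_*$ is the minimum label of the frame of $I$. Hence the event $\{I=I_i\}$, and on this event the shapes of $I_1,\dots,I_{i-1}$, are functions of the frame and depth of $I$.

Apply (2.3) and sum over $j$ and over the possible values of $y_{\delta_j}$. This shows that, given $\nu\ge i$ and the earlier shapes, the shape of $I_i$ has law $\mathbb P$. ∎

We now use the standard fixed point argument for binary subtrees of a branching process [14].

*Proof of Theorem 2.2.* Put $p=p_0/2$ and choose the parameters in the following order.

1. Choose $n_0$ so that a Binomial$(n_0,p)$ variable is at most $1$ with probability at most $p_0/6$.
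2. Using Lemma 3.4, choose $\delta_0\le1/8$ with $\mathbb P(w_\kappa<4\delta_0)\le p_0/6$.
3. By Proposition 4.2 and Fatou's lemma, children exist at infinitely many scales $\delta_j$ with probability at least $p_0$. Choose $j_0$ so that $\bar{\mathbb P}(\nu\ge n_0)\ge5p_0/6$.

By Lemma 5.1, for every measurable set $\mathcal G$ of shapes with $\mathbb P(\mathcal G)\ge p$,
$$\bar{\mathbb P}\big(w_\kappa(\eta)\ge4\delta_0,\text{ and two selected children have shapes in }\mathcal G\big)\ge p.\tag{5.1}$$

Put $\rho=\kappa\delta_{j_0}/4$ and $K^\circ(\eta)=K(\eta)\cap[0,w_\kappa(\eta)/2]$. Let $\mathcal G_n$ be the set of shapes with $w_\kappa>0$ for which $K^\circ$ carries a probability measure $\mu$ such that
$$\mu(U)\le2^{-k}\quad\text{for all }k\le n\text{ and all open intervals }U\text{ of length }\rho^k.$$
These sets decrease with $n$, and $\mathbb P(\mathcal G_0)=1$ by Lemmas 3.4 and 4.3.

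Suppose that $\mathbb P(\mathcal G_n)\ge p$, and that the event in (5.1) occurs for $\mathcal G=\mathcal G_n$. Consider one of the two children, with scale $\delta_j$, bottom $m$, depth $h$ and shape $\eta'$. By Corollary 3.1 and (4.1), the map
$$x\mapsto(m-Z_*+hx)/|Z_*|$$
sends $K^\circ(\eta')$ into $K^\circ(\eta)$. Its slope is at least $\delta_j/4\ge\rho$, and its image lies in $|Z_*|^{-1}[\kappa\delta_j,2\delta_j]$. The two children have different scales, so their images are at distance at least $\rho$ from each other.

Average the push-forwards of the two measures. An open interval of length $\rho^k$, with $1\le k\le n+1$, meets at most one image, and it pulls back to an interval of length at most $\rho^{k-1}$. Its mass is therefore at most $2^{-k}$. Thus $\eta\in\mathcal G_{n+1}$, and $\mathbb P(\mathcal G_{n+1})\ge p$.

By induction, $\mathcal G_\infty=\bigcap_n\mathcal G_n$ has probability at least $p$. On $\mathcal G_\infty$, a weak limit of the measures satisfies the bound for every $k$. The mass distribution principle gives
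$$\dim K^\circ\ge\theta_0:=\frac{\log2}{\log(1/\rho)}>0.$$

Keep $\theta_0$ and $\mathcal G_\infty$ fixed. The bound (5.1) also holds for every smaller $\delta_0$, with a suitable $j_0$. Applying it to $\mathcal G_\infty$ gives $\mathbb P(\dim(K\cap[0,x])\ge\theta_0)\ge p$ for every $x>0$. These events decrease as $x\downarrow0$, so the limit in the theorem is at least $\theta_0$ with probability at least $p$. By Lemma 4.2, this limit is almost surely constant. ∎

## 6. Geodesics in the Sphere and the Proof of Theorem 2.1

By (K4), we may take $(x_1,x_2,x_3)=(x_*,x_0,\mathbf p(u))$ with $u$ typical. We identify points of $\gamma$ with their labels. Let $K_f$ be the set of points near which $f$ is not affine.

By (K5), every affine piece of $f$ has slope $\pm1$, so (1.1) gives $\Gamma\subset K_f$. A point of $K_f\setminus\Gamma$ is an endpoint of a maximal affine piece, again by (1.1). Thus $K_f\setminus\Gamma$ is countable, and the two sets have the same dimension in every interval.

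**Lemma 6.1.** *For every typical $u$, the point where the geodesic from $\mathbf p(u)$ to $x_*$ joins $\gamma$ is a foot, and $K_f$ has local dimension $\theta$ there.*

*Proof.* By time reversal, assume that $u>s_*$. Put $m=\check Z(u,\sigma)$. The three points are not aligned, so $m<\min\{Z_u,0\}$. By (K1), this minimum is attained only at $t=r(m)$.

The point $\mathbf p(t)$ lies on $\gamma$, so $t$ is not in the skeleton. Hence the excursion $I=[a,b]$ below $y$ that contains $t$ shrinks to $\{t\}$ as $y\downarrow m$. Fix a rational $y>m$ for which $u<a$. Then Lemma 3.3 applies with $u'=u$.

The entry cost vanishes up to level $\check Z(u,a)>m$, the barrier is positive, and $\check Z(b,\sigma)>m$. So $I$ is $\kappa$-open for some $\kappa>0$, with $e(m)=0$. Let $h$ and $\eta$ be its depth and shape. By Corollary 3.1 and Lemmas 3.3 and 3.4,
$$Q(u,r(m+hx))=h\varphi_\eta(x)\qquad\text{for all small }x\ge0.$$
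This is positive for $x>0$ by Lemma 3.1, whereas $Q(u,r(\cdot))$ vanishes below $m$. Hence $\gamma(m)$ is the joining point, and by (2.4) and (1.1) it is a foot. The local dimension follows from (2.4) and Theorem 2.2. ∎

*Proof of Theorem 2.1.* Lemma 6.1 shows that $\Gamma\ne\emptyset$. Consider a maximal affine piece of $f$, and the endpoint of it at which $f$ is smaller. If this endpoint is interior to $\gamma$, it is a foot by (1.1). By (K5), each point of $\Gamma$ either is an endpoint of an affine piece or has entire maximal pieces arbitrarily close to it. This proves (G1).

To prove (G2), let $\gamma(y)$ be a foot. By the symmetry between $x_1$ and $x_2$, we may assume that $f$ has slope $-1$ on some interval $[y-\varepsilon,y]$. A geodesic $g$ from $x_3$ to $\gamma(y)$ then extends along $\gamma$ to a geodesic ending at $\gamma(y-\varepsilon)$. By (K4), $g$ is unique.

Take a point $o\ne\gamma(y)$ on $g$, close to $\gamma(y)$. By confluence, $o$ has a geodesic to $x_*$ through $\gamma(y-\varepsilon)$. Therefore the path that follows $g$ from $o$ to $\gamma(y)$, and then $\gamma$ down to $x_*$, is a geodesic. By (K3), it is the simple geodesic from some time $s$.

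Let $o'$ lie on $g$ strictly between $o$ and $\gamma(y)$. For a typical time $u'$ close enough to $s$, the geodesic from $\mathbf p(u')$ to $x_*$ passes through $o'$ and follows the same path from there. Since $\gamma(y)\in\Gamma$, the geodesic $g$ meets $\gamma$ only at $\gamma(y)$. So the geodesic from $\mathbf p(u')$ joins $\gamma$ exactly at $\gamma(y)$.

Now apply confluence at $\gamma(y)$, toward $x_3$ and toward $\mathbf p(u')$. Near $\gamma(y)$, both $D(x_3,\cdot)$ and $D(\mathbf p(u'),\cdot)$ equal $D(o',\cdot)$ up to a constant. Lemma 6.1, applied to $u'$, gives (G2).

Finally, (G1), (G2) and (K5) give $\theta\le\dim(\Gamma\cap O)\le1-\varepsilon_*$ for every open set $O$ that meets $\Gamma$. This proves (G3) and shows that $\theta<1$. ∎

*Proof of Corollary 2.1.* By (K5), $f$ is affine on any interval on which it is monotone. This proves the first claim, because $\Gamma\subset K_f$.

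For the second claim, take $x_1=\mathbf p(s)$, $x_2=\mathbf p(t)$ and $x_3=x_*$, as (K4) allows. Each label step corresponds to a path made of two pieces of simple geodesics. By (2.1), a chain attaining the infimum would give a path of length $D(x_1,x_2)$, which must be $\gamma$. Then $f$ would have finitely many affine pieces and $\Gamma$ would be finite, contrary to Theorem 2.1. ∎

## Appendix A. Proofs of results in Section 3

Let $\Sigma$ be the compact set of ancestors of $s_*$. Its image consists of $x_0$, $x_*$ and points in the image of the skeleton. A tree step from one side of $s_*$ to the other has its endpoints in $\Sigma$. A label step whose arc contains $s_*$ can be split at $s_*$ without changing its cost.

*Proof of Lemma 3.1.* By these remarks, $\varphi^\tau(x)\ge\min_{v\in\Sigma}\{Q(l(\tau),v)+Q(v,r(x))\}$. If the minimum were zero, some $\mathbf p(v)$ with $v\in\Sigma$ and $x\le Z_v\le\tau$ would lie on the geodesic from $x_0$ to $x_*$. Such a $v$ is in the skeleton, which contradicts (K3). ∎

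*Proof of Lemma 3.2.* The label step from $s\le a$ to $l_I(y)$ costs $(y-\check Z(s,a))_+$. Hence $q(u,l_I(y))\le e(y)$, which gives the upper bound.

For the lower bound, let $m'=\check Z(b,\sigma)$, $v=r_I(m')$ and $\beta=\min\{c,F(v)\}$. Define
$$H=\min\{\beta,q^a(u,\cdot)\}\text{ on }[0,a],\qquad H=\min\{\beta,F\}\text{ on }I,\qquad H=\beta\text{ on }[b,\sigma].$$
The definitions agree at $a$ and $b$, since $F(b)=F(a)\ge e(Z_a)\ge c$. We claim that
$$H(s')\le H(s)+\operatorname{cost}(s,s')$$
for every step $(s,s')$. We may assume that $H(s)<\beta$. Steps within $[0,a]$ or within $I$ are covered by the triangle inequality. Any other tree step starts at an ancestor of $a$, where $H=\beta$. Four kinds of label steps remain.

*From $s\le a$ to $s'\in I$.* Put $y=\check Z(a,s')$. The cost is $(y-\check Z(s,a))_++Z_{s'}-y$, and $q_I(l_I(y),s')\le Z_{s'}-y$. So $F(s')\le q^a(u,s)+\operatorname{cost}(s,s')$.

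*From $s\in I$ to $s'\le a$.* Put $y=\check Z(a,s)$. Since $q_I(s,l_I(y))=0$, we have $F(s)\ge F(l_I(y))\ge e(y)$. For every $s''\le a$,
$$\check Z(s'',s')\ge\min\{y,\check Z(s',a)\}-(y-\check Z(s'',a))_+.$$
Using the label step from $s''$ to $s'$ and optimizing over $s''$ gives $q^a(u,s')\le e(y)+\operatorname{cost}(s,s')$.

*From $s\in I$ to $s'>b$.* If $s\ge v$, then $q_I(s,v)=0$. If $s<v$, then $q_I(s,v)\le m'-\check Z(s,v)\le\operatorname{cost}(s,s')$. In both cases $F(s)+\operatorname{cost}(s,s')\ge F(v)\ge\beta$.

*From $s\le a$ to $s'>b$.* Since $m'>m$, the step can be split at a time where $I$ attains its bottom, without changing its cost. The first and third cases then apply.

The claim and $H(u)=0$ give $q(u,\cdot)\ge H$. For $y\le m'$ we have $F(r_I(y))\le F(v)$, so $H(r_I(y))=\min\{c,F(r_I(y))\}$. ∎

*Proof of Corollary 3.1.* For $y\le m+(1-\kappa)h$ we have $e(y)\ge e(m)$. For larger $y$, C2 gives $e(y)\ge c-\kappa h\ge e(m)+\kappa h$. Together with C1, these bounds yield
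$$h\min\{\kappa,\varphi_\eta^{1-\kappa}(x)\}\le F(r_I(m+hx))-e(m)\le h\varphi_\eta^\kappa(x).$$
For $x\le w_\kappa(\eta)$, both bounds equal $h\varphi_\eta(x)$, which is at most $\kappa h/2$. Thus $F(r_I(m+hx))<c$. By C3, $r(m+hx)=r_I(m+hx)$, and Lemma 3.2 concludes the proof. ∎

*Proof of Lemma 3.3.* The unique geodesic from $\mathbf p(u)$ to $x_*$ avoids $x_0$ and the image of the skeleton. Hence $Q(u',\cdot)\ge Q(u,\cdot)>0$ on the compact set of ancestors of $a$, and the barrier is positive.

Let $t$ be the time at which $I$ attains its bottom. Then $Q(u',t)=0$. The same avoidance property, together with $m>Z_*$, gives
$$\min_{v\in\Sigma}\{Q(u',v)+Q(v,t)\}>0.$$
By continuity, when $s$ is close to $t$, nearly optimal chains for $Q(u',s)$ neither visit $\Sigma$ nor use an arc containing $s_*$. Note that $r_I(y)\to t$ as $y\downarrow m$.

Define $\pi(v)=v$ for $v>s_*$, and $\pi(v)=r(\min\{Z_v,0\})$ for $v<s_*$. We check that $q(\pi(v),\pi(v'))\le\operatorname{cost}(v,v')$ for each step of such a chain.

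- To the right of $s_*$ this is immediate.
- To the left of $s_*$ it follows from (2.2).
- A step between the two sides is a label step whose arc passes through $0$. Let $y\le0$ be the minimum on this arc. Then $q(\pi(v),r(y))=0$ and $q(r(y),\pi(v'))\le Z_{v'}-y$.

Summing over the steps gives $q(u',s)\le Q(u',s)$. The reverse inequality always holds. ∎

*Proof of Lemma 3.4.* It suffices to treat one value of $\kappa$ at a time. Fix a rational level, and consider the excursions $I=[a,b]$ below it with $s_*<a$ and $\check Z(b,\sigma)>m$. They exist on a set of positive measure: take the deepest excursion after the one containing $s_*$. The conditions do not involve the shape. By (2.3), it is enough to prove the assertions for the shape $\eta$ of every such $I$.

Choose a typical $u\in(s_*,a)$ so close to $a$ that $\check Z(u,a)>m+(1-\kappa)h$. Put $v=l_I(m+\kappa h)$ and $v'=l_I(m+(1-\kappa)h)$. Let $u'$ be the last time before $a$ with label $m+\kappa h$. Then $u'>s_*$, $\mathbf p(u')=\mathbf p(v)$ and $Q(u,v)=Q(u,v')=0$.

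From the source $u'$, the entry cost is $e(y)=(y-Z_v)_+$, so $F=q_I(v,\cdot)$. Let $s=r_I(y)$ with $y$ close to $m$. Lemmas 3.2 and 3.3 give
$$q_I(v,s)=q(u',s)=Q(v,s).$$
Confluence toward $\mathbf p(u)$, applied at $\mathbf p(r_I(m))$, gives $Q(u,s)=Q(u,v)+Q(v,s)=Q(v,s)$. Therefore
$$q_I(v,s)=Q(u,s)\le Q(v',s)\le q_I(v',s)\le q_I(v,s).$$
All these terms are equal, so $w_\kappa(\eta)>0$. We also obtain $h\varphi_\eta(x)=Q(u,r(m+hx))$ for small $x$. The second assertion now follows from (2.4) and (K5). ∎

## Appendix B. Proofs of results in Section 4

*Proof of Lemma 4.1.* Being $I_\delta$ and satisfying the conditioning in $\bar{\mathbb P}$ are properties of the frame and depth. So the first assertion follows from (2.3).

Let $\mu_y(x)$ be the $M_y$-measure of the frames with minimum label greater than $y-x$. Computing the density of $Z_*$ at $y-x$ by (2.3) and by (K1) gives
$$3x^{-3}\mu_y(x)=3(|y|+x)^{-3}$$
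for almost every $x$, and then for every $x$ by monotonicity. Given $y_\delta=y$ and $h$, the probability of $\{X<\lambda h\}$ is therefore
$$\frac{\mu_y(\lambda h)}{\mu_y(h)}=\lambda^3\Big(\frac{|y|+h}{|y|+\lambda h}\Big)^3.$$
This lies in $[\lambda^3,8\lambda^3]$ because $h\le|y|$. ∎

*Proof of Lemma 4.2.* By (4.2) and Lemma 3.1, $I_\delta$ is almost surely $\kappa$-open for some $\kappa>0$, with $e(m)=0$. By Corollary 3.1, Lemma 3.4 and (4.1), $\Psi$ takes the same value on the shapes of $\omega$ and of $I_\delta$. By Lemma 4.1, this value is independent of the frame of $I_\delta$.

The duration of $I_\delta$ is $h^4\le16\delta^4$ times the duration of a $\mathbb P$-distributed shape. So the frame converges uniformly to $\omega$ in probability as $\delta\to0$. The value of $\Psi$ is thus independent of $\omega$, and hence constant. ∎

*Proof of Lemma 4.3.* By Lemma 4.2, the event that $\varphi(x)=x$ near $0$ has probability $0$ or $1$. By Lemma 4.1, we have $X<h/3$ with probability at least $1/27$, for every $\delta$. In that case, the chain $u,a,b,r(Z_*+2h/3)$ costs less than $h/3$. Letting $\delta\to0$ and using (4.1), we see that the event cannot have probability $1$.

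So almost surely $\varphi(x)<x$ for arbitrarily small $x$. By Lemma 3.4, intervals of slope $0$ accumulate at $0$. By Lemma 3.1, $\varphi$ is not constant near $0$, so $0\in K$. ∎

*Proof of Proposition 4.1.* For $\Delta>0$, call an excursion $J$ below $y$ *hard* if its depth lies in $[4\Delta,5\Delta]$ and
$$q_J\big(l_J(y-\Delta),r_J(y-3\Delta)\big)\ge\alpha\Delta.$$
By Lemma 3.1 and scaling, we can fix $\alpha\in(0,1)$ so that $\mathbb N_y(\text{hard})=c_0\Delta^{-2}$ with $c_0>0$. We may assume that $\varepsilon<\alpha/5$, and we take $\Delta=\varepsilon x/\alpha<x/5$.

Put $y_k=-1/2-k\Delta$ and $\bar y_k=y_k+2\Delta$. Let $T_0=0$. Let $T_{k+1}$ be the end of the first hard excursion below $\bar y_k$ that starts at or after $T_k$, or $\infty$ if there is none.

*Step 1: a cheap chain stays behind the times $T_k$.* Suppose that a chain from $u$ to $r(Z_*+x)$ costs less than $\alpha\Delta$. Choose $n$ with
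$$Z_*+x-2\Delta<y_n\le Z_*+x-\Delta.$$
Then $1\le n\le2/\Delta$, and no step of the chain descends to level $y_n$. Append a free step to $r(y_n)$.

For $k=1,\dots,n$ in turn, split the first label step that descends to level $y_k$. Split it at the time $v_k$ with label $y_k$ that is nearest to the start of the step. This does not change the cost, and $v_n=r(y_n)$. Put $v_0=u$. Between $v_k$ and $v_{k+1}$, all labels are less than $y_k+\Delta$, and no step descends below $y_{k+1}$.

We claim that $v_{k+1}\le T_{k+1}$ for $0\le k<n$, and argue by induction. Let $J=[a,b]$ be the hard excursion defining $T_{k+1}$. For $k\ge1$ we have $v_k\le T_k\le a$. For $k=0$, either $v_0<a$ or $v_0=l_J(y_0)$.

Suppose that the chain reaches $[b,\sigma]$ between $v_k$ and $v_{k+1}$. It cannot pass $a$ or $b$ by a tree step, because the ancestors of $a$ have labels at least $\bar y_k$. It cannot jump over $J$ by a label step, because the bottom of $J$ is below $y_{k+1}$. So a portion of it enters $J$ from the left, or starts at $l_J(y_0)$, stays in $J$, and leaves to the right by a label step.

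The entering step $(s,s')$ costs at least
$$Z_{s'}-\check Z(a,s')\ge q_J(l_J(y_k+\Delta),s').$$
The point $l_J(y_0)$ is reached for free from $l_J(y_0+\Delta)$. The leaving step starts at a time $s$ with $\check Z(s,b)\ge y_{k+1}$, so $q_J(s,r_J(y_{k+1}))=0$. In all cases
$$q_J\big(l_J(y_k+\Delta),r_J(y_{k+1})\big)<\alpha\Delta.$$
This contradicts hardness and proves the claim.

*Step 2: the apex is unlikely to be passed.* We have $s_*<v_n\le T_n$, so $T_k\le s_*<T_{k+1}$ for some $k<n$. Let $\mathcal C_k$ be the set of frames at level $\bar y_k$ whose marked time $a$ satisfies two conditions:

- $T_k\le a$;
- no hard excursion below $\bar y_k$ starts in $[T_k,a)$.

These conditions depend only on the trajectory before $a$. The excursion below $\bar y_k$ that contains $s_*$ has depth at least $x$. It does not contain $T_k$, whose ancestors have labels greater than $\bar y_k$. So its frame lies in $\mathcal C_k$.

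In any trajectory, at most one hard excursion has its frame in $\mathcal C_k$. Apply (2.3) to hard excursions. For $h\ge x>5\Delta$, this gives
$$c_0\Delta^{-2}\,M_{\bar y_k}\big(\mathcal C_k;\ \text{minimum label}>\bar y_k-h\big)\le\mathbb N_0(\bar y_k-h<Z_*<\bar y_k)\le192\,h,$$
where we used (K1) and $|\bar y_k|\ge1/4$.

Now apply (2.3) to the excursion containing $s_*$. The event that it has depth at least $x$ and frame in $\mathcal C_k$ has $\mathbb N_0$-measure at most
$$\int_x^\infty\frac3{h^3}\cdot\frac{192\,h\Delta^2}{c_0}\,dh=\frac{576\,\Delta^2}{c_0x}.$$
Summing over $k<2/\Delta$ gives a constant times $\Delta/x=\varepsilon/\alpha$, as required. ∎

*Proof of Proposition 4.2.* We first find a frame that can receive a child, and then resample the excursion in it. Put $\kappa_0=1/100$, and write $I_\delta=[a,b]$, with depth $h$ and shape $\eta$. Consider the following events.

1. $\kappa_0h\le X\le(1-\kappa_0)h$. By Lemma 4.1, this fails with probability less than $0.04$.
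2. The minimum label outside $I_\delta$ is attained after $I_\delta$. By time reversal, this has probability at least $1/2$.
3. $q(u,r(Z_*+\kappa_0\delta))\ge4\kappa_1\delta$. By Proposition 4.1, we can fix $\kappa_1\le\kappa_0$ so that this fails with probability at most $0.05$.
4. $\varphi_\eta$ is constant on an interval of length $4\kappa$ inside $[\kappa,w_{\kappa_1}(\eta)]$. By Lemmas 3.4, 4.1 and 4.3, we can fix $\kappa\le\kappa_1/8$ so that this fails with probability at most $0.05$.

The constants do not depend on $\delta$. All four events occur with probability at least $1/3$, and we assume that they do.

By (4.2), $I_\delta$ is $\kappa_1$-open with $e(m)=0$, and
$$q(u,s)\ge4\kappa_1\delta\qquad\text{for all }s\ge b.\tag{B.1}$$
By Corollary 3.1, $q(u,r(\cdot))$ equals a constant $g\le\kappa_1\delta$ on some interval
$$[y',y'+4\kappa\delta]\subset[Z_*+\kappa\delta,\ Z_*+\kappa_1\delta].$$
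By events 1 and 2, there is a later excursion $J=[a',b']$ below $y_\delta$ with depth at least $\kappa_0\delta$. Let $e'$ and $c'$ be its entry cost and barrier. By (3.1) and (B.1), $c'\ge4\kappa_1\delta$.

We check that $e'(y)=g$ for $y\in[y',y'+4\kappa\delta]$. By (B.1), nearly optimal chains from $u$ to $r(y)$ stay in $[0,b]$. Since $\check Z(r(y),a')=y$, this gives $e'(y)\le g$. Conversely, $q(s,r(y))\le(y-\check Z(s,a'))_+$ for every $s\le a'$, which gives $e'(y)\ge g$.

Now replace $J$ by any excursion with bottom in $[y',y'+\kappa\delta]$. This leaves $Z_*$, $u$, $e'$ and $c'$ unchanged, and the new depth lies in $[\delta/2,2\delta]$. The new excursion is $\kappa$-open:

- C1 holds because $e'$ is constant on $[y',y'+4\kappa\delta]$.
- C2 holds because $g+4\kappa\delta\le4\kappa_1\delta$.
- C3 holds because all later labels are at least $Z_*+\kappa_0\delta$.

So the new excursion is a $\delta$-child.

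Call a frame at level $y\in\delta\mathbb Z$ *receptive* if its minimum label lies in $(-2,-1]$, and the depths that make the inserted excursion a $\delta$-child form a set of Lebesgue measure at least $\kappa\delta$. Let $R$ be the $M_y$-measure of the receptive frames, summed over $y$ and divided by $\mathbb N_0(-2<Z_*\le-1)$.

We have shown that, with probability at least $1/3$, some excursion of depth at least $\kappa_0\delta$ has a receptive frame. Using (2.3) twice,
$$\frac13\le\frac{3R}{2\kappa_0^2\delta^2},\qquad\bar{\mathbb E}[\text{number of }\delta\text{-children}]\ge R\,\kappa\delta\,\frac3{(2\delta)^3}\ge\frac{\kappa\kappa_0^2}{12}.$$
By C3, the bottoms of distinct $\delta$-children differ by at least $\kappa\delta/2$. They lie in an interval of length $2\delta$, so there are at most $1+4/\kappa$ of them. The proposition follows with $p_0=\kappa\kappa_0^2/(12(1+4/\kappa))$. ∎
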